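\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\U}{\mathbb U}
\newcommand{\X}{\mathfrak X}
\newcommand{\n}{\mathfrak n}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\rk}{\operatorname{rk}}

\title[Universality of triangular representation varieties]{Universality of Representation Varieties of Upper Triangular Matrices via the Orbit Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
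\keywords{representation variety; Grothendieck ring of varieties; mixed Hodge structure; Mn\"ev universality}

\begin{document}

\begin{abstract}
We study representations of surface groups in the group $\U_n$ of invertible upper triangular matrices, for arbitrary $n$. We write the virtual classes of the representation varieties as integrals over the dual of the nilradical, and deduce universality theorems in which the surface is fixed. For a closed surface of any genus $g\ge2$, every simple Hodge structure of a smooth projective variety over a number field occurs, up to Tate twist, in the compactly supported cohomology of the $\U_n$-representation variety for large $n$. Moreover, the virtual classes obtained from the groups $\U_n$ and their connected cyclic covers span, after localization, the classes of all varieties defined over $\QQ$. For surfaces with semisimple punctures, the groups $\U_n$ alone suffice.
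\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$, and let $G$ be a complex algebraic group. A parabolic structure $Q$ on $\Sigma_g$ consists of $s$ points labelled by conjugacy classes $\mathcal E_1,\dots,\mathcal E_s$ of $G$. The associated \emph{representation variety} is
\[
\X_G(\Sigma_g,Q)=\Big\{(A_i,B_i,C_j)\in G^{2g}\times\prod_{j=1}^s\mathcal E_j\ \Big|\ \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^sC_j=1\Big\},
\]
written $\X_G(\Sigma_g)$ when $s=0$. Its \emph{virtual class} is its class in the Grothendieck ring $\mathrm K(\mathbf{Var}_\CC)$. We write $q$ for the class of the affine line.

In the computed examples these varieties have very simple invariants. Hausel and Rodriguez-Villegas \cite{HRV} showed that the point counts of twisted $\GL_n$-character varieties are polynomials. Logares, Mu\~noz and Newstead \cite{LMN} computed $E$-polynomials for $\mathrm{SL}_2$ by stratification, and Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GLM} organized this method into a topological quantum field theory.

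Hablicsek and Vogel \cite{HV} applied that theory to the group $\U_n$ of invertible upper triangular $n\times n$ matrices. They found that $[\X_{\U_n}(\Sigma_g)]$ is a polynomial in $q$ for $n\le4$, and that the same holds with parabolic structures for $n=2$. They conjectured polynomiality for closed surfaces in every rank \cite[Conjecture 1.3]{HV}. Vogel \cite{Vog} confirmed this for $n=5$, and for $n\le10$ at the level of $E$-polynomials.

The conjecture is modelled on Higman's conjecture \cite{Hig} that the unitriangular group over $\mathbb F_q$ has polynomially many conjugacy classes. Pak and Soffer \cite{PS} verified the latter for $n\le16$ and gave evidence against it for $n\ge59$. Its analogue fails for suitable pattern subgroups, by Halasi and P\'alfy \cite{HP}, and Rossmann \cite{Ros} showed that class numbers of general unipotent groups are wild. In those two results the complexity is built into the Lie algebra of the group. We show that it is already present for the full triangular Lie algebra and a single surface.

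\subsection{Main results}

Put
\[
\Lambda=\ZZ\big[q^{\pm1},(q^i-1)^{-1}:i\ge1\big],\qquad K=\mathrm K(\mathbf{Var}_\CC)\otimes_{\ZZ[q]}\Lambda .
\]

\textbf{Virtual classes.}
By a \emph{cyclic cover} of $\U_n$ we mean either $\U_n$ itself or one of the connected groups
\begin{equation}\label{eq:cover}
\U_n^{\ell,m}=\big\{(u,z)\in\U_n\times\GG_m\mid z^\ell=u_{11}^{m_1}\cdots u_{nn}^{m_n}\big\},
\end{equation}
where $\ell$ is prime and $m\in\ZZ^n\setminus\ell\ZZ^n$. These groups are isogenous to $\U_n$.

\begin{Theorem}\label{thm:covers}
Fix $g\ge2$, and let $X$ be a complex variety defined over $\QQ$. For all large $n$, the class $[X]\in K\otimes\QQ$ is a linear combination, with coefficients in $\Lambda\otimes\QQ$, of classes $[\X_G(\Sigma_g)]$ with $G$ a cyclic cover of $\U_n$.
\end{Theorem}

The varieties $\X_G(\Sigma_g)$ are themselves defined over $\QQ$, so the span could not be larger. Taking for $X$ an elliptic curve, we see that for every $g\ge2$ and all large $n$ some $\X_G(\Sigma_g)$ has an $E$-polynomial that is not a polynomial in $uv$. Thus, in each genus $g\ge2$, polynomiality fails within the isogeny class of $\U_n$.

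With punctures no cover is needed, and the genus may be $0$ or $1$.

\begin{Theorem}\label{thm:parabolic}
Fix $g\ge0$ and $s\ge2$ with $2g-2+s>0$, and let $X$ be a complex variety defined over $\QQ$. For all large $n$, the class $[X]\in K$ is a $\Lambda$-linear combination of classes $[\X_{\U_n}(\Sigma_g,Q)]$, where each $Q$ consists of $s$ conjugacy classes of diagonal matrices.
\end{Theorem}

\textbf{Mixed Hodge structures.}
At the level of cohomology, neither covers nor punctures are needed.

\begin{Theorem}\label{thm:hodge}
Fix $g\ge2$. Let $H$ be a simple rational Hodge structure contained in the cohomology of a smooth projective variety defined over a number field. For all large $n$, some Tate twist of $H$ is a subquotient of $H^*_c(\X_{\U_n}(\Sigma_g),\QQ)$.
\end{Theorem}

In particular, for large $n$ the variety $\X_{\U_n}(\Sigma_g)$ is not of Hodge--Tate type, and it has no stratification by products of affine spaces and tori.

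These results do not decide the conjecture of \cite{HV} in its literal form. The Hodge structures of Theorem~\ref{thm:hodge} might cancel in the virtual class of $\X_{\U_n}(\Sigma_g)$, although by Theorem~\ref{thm:covers} they cannot cancel for all cyclic covers. We also obtain no universality for the closed torus, and hence nothing on Higman's conjecture.

The proofs rest on a formula for the virtual class in every rank, given in Corollary~\ref{cor:fibre} and Theorem~\ref{thm:formula}. It is a motivic form of Kirillov's orbit method \cite{Kir}, and it comes from a quadratic normal form for the representations with given diagonal. This normal form is a version in families of the quadraticity theorem of Goldman and Millson \cite{GM}; see \cite{BGV,KS} for related statements about algebras. Universality then comes from inserting new diagonal characters, which measure incidences between points and lines in the plane. The reduction to incidences goes back to von Staudt and Mn\"ev \cite{Mnev}. The form of our spanning statements, and the idea of separating rank strata by repeating an auxiliary piece, are taken from Belkale and Brosnan \cite{BB}.

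Section~\ref{sec:theory} contains the normal form and a general universality theorem for the resulting integrals. Section~\ref{sec:app} derives the three theorems above. Appendix~\ref{app} recalls von Staudt's construction.

\section{Coadjoint integrals and representation varieties}\label{sec:theory}

\subsection{The Grothendieck ring of varieties}

Varieties are reduced, but may be reducible. For a constructible function $f\colon Z\to\Lambda$ we put $\int_Zf=\sum_cc\,[f^{-1}(c)]\in K$.

\begin{Lemma}\label{lem:bilinear}
For a bilinear map $\beta\colon V\times V'\to W$ of finite-dimensional vector spaces,
\[
[\beta^{-1}(0)]=q^{\dim V+\dim V'-\dim W}\int_{\xi\in W^*}q^{-\rk(\xi\circ\beta)} .
\]
\end{Lemma}

\begin{proof}
Projection to $V$ gives $[\beta^{-1}(0)]=\int_{x\in V}q^{\dim V'-\rk\beta(x,\cdot)}$. The two projections of $\{(x,\xi)\mid\xi\circ\beta(x,\cdot)=0\}$ give
\[
\int_{x\in V}q^{\dim W-\rk\beta(x,\cdot)}=\int_{\xi\in W^*}q^{\dim V-\rk(\xi\circ\beta)} .\qedhere
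\]
\end{proof}

Let $H$ be a simple rational Hodge structure. Jordan--H\"older multiplicities of mixed Hodge structures define a $\Lambda$-linear map
\[
m_H\colon K\to\Lambda,\qquad m_H([Z])=\sum_{i,j}(-1)^i\,[H^i_c(Z,\QQ):H(-j)]\,q^j .
\]
If $Z$ is smooth and projective and $H\subset H^*(Z,\QQ)$, then $m_H([Z])\ne0$, because by purity all terms have the same sign.

\subsection{Partitions and linear forms}

Let $T\subset\U_n$ be the diagonal torus and $\n$ the space of strictly upper triangular matrices. We identify $\n^*$ with $\n$ by $\xi(x)=\sum\xi_{ij}x_{ij}$. For subsets $I,J$ of $[n]=\{1,\dots,n\}$, let $\n_{IJ}$ be the span of the matrix units $E_{ij}$ with $i\in I$, $j\in J$ and $i<j$. Put $\n_I=\n_{II}$.

For a set partition $\pi$ of $[n]$, let $|\pi|$ be the number of blocks and $\n_\pi=\bigoplus_{I\in\pi}\n_I$. A form $\xi\in\n_\pi^*$ has components $\xi_I\in\n_I^*$. We write $\sigma\le\pi$ if $\sigma$ refines $\pi$.

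\begin{Definition}
For $\xi\in\n_I^*$, let $r(\xi)$ be the rank of the alternating form $\xi([x,y])$ on $\n_I$. If $J$ is disjoint from $I$ and $\eta\in\n_J^*$, the \emph{interaction} $\langle\xi,\eta\rangle$ is the rank of the pairing
\[
\n_{IJ}\times\n_{JI}\to\CC,\qquad(x,y)\mapsto\xi(xy)-\eta(yx).
\]
\end{Definition}

These definitions make sense in any finite totally ordered set. The interaction is symmetric. It is invariant under the coadjoint actions of the triangular groups on $I$ and on $J$, since these groups normalize $\n_{IJ}$ and $\n_{JI}$. It is also additive: if $I=I_1\sqcup I_2$ and $\xi_k\in\n_{I_k}^*$, then the pairing splits as a direct sum, so
\begin{equation}\label{eq:additive}
\langle\xi_1+\xi_2,\eta\rangle=\langle\xi_1,\eta\rangle+\langle\xi_2,\eta\rangle .
\end{equation}

We call $\xi\in\n_I^*$ \emph{connected} if its nonzero entries form a connected graph on $I$. We call it a \emph{chain} if $\xi_{ij}\ne0$ exactly when $i<j$ are consecutive in $I$. Chains are connected and have $r=0$. They form one orbit of the diagonal torus, of class $(q-1)^{|I|-1}$.

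\subsection{Representations with given diagonal}

Let $c_1,\dots,c_s\in T$ have product $1$, and let $Q$ be given by their conjugacy classes $\mathcal E_j$ in $\U_n$. We allow $s=0$. Taking the diagonal parts $a_i,b_i$ of $A_i,B_i$ defines a morphism
\[
\Delta\colon\X_{\U_n}(\Sigma_g,Q)\to T^{2g}.
\]
The \emph{type} of a point of $T^{2g}$ is the coarsest partition of $[n]$ such that all $a_i$, $b_i$ and $c_j$ are constant on its blocks. The set $C_\sigma$ of points of type $\sigma$ is open in a subtorus. For distinct blocks $I,J\in\sigma$ put
\[
\nu_{IJ}=2g-2+\#\{j\mid c_j\text{ has different values on }I\text{ and }J\}.
\]

\begin{Proposition}\label{prop:normal}
Over $C_\sigma$, the morphism $\Delta$ is Zariski-locally trivial. Its fibre $F_\sigma$ is the product of an affine space of dimension $\dim\n-\dim\n_\sigma$ and the cone
\begin{equation}\label{eq:cone}
\sum_{i=1}^g[x_i,y_i]+\sum_{\{I,J\}}\sum_{k=1}^{\nu_{IJ}}\big[x_k^{IJ},y_k^{JI}\big]=0 .
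\end{equation}
Here $x_i,y_i\in\n_\sigma$, $x_k^{IJ}\in\n_{IJ}$ and $y_k^{JI}\in\n_{JI}$, and $\{I,J\}$ runs over unordered pairs of distinct blocks.
\end{Proposition}

\begin{proof}
It suffices to construct the isomorphism over the local ring $\mathcal O$ of $C_\sigma$ at a closed point. Conjugation by $\operatorname{diag}(z^n,\dots,z)$ defines an action of $\GG_m$ on $\n$ with positive weights. We will use the following fact.
\begin{itemize}
\item[$(*)$] A $\GG_m$-equivariant morphism between affine spaces with positive weights is an isomorphism if its differential at $0$ is invertible.
\end{itemize}
Indeed, such a morphism is block triangular when the coordinates are ordered by weight.

\emph{Step 1: coordinates.}
Write $A_i=e^{x_i}a_i$, $B_i=e^{y_i}b_i$ and $C_j=e^{z_j}c_je^{-z_j}$, with $x_i,y_i\in\n$ and $z_j\in(1-\operatorname{Ad}c_j)\n$. By $(*)$, each unipotent matrix is uniquely a product of such an $e^{z_j}$ and a unipotent matrix centralizing $c_j$. So $z_j$ is a coordinate on $\mathcal E_j$. Put $d_j=c_1\cdots c_j$ and denote conjugation by a dot. The relation becomes $R=0$, where
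\begin{equation}\label{eq:R}
e^R=\prod_{i=1}^g e^{x_i}e^{a_i\cdot y_i}e^{-b_i\cdot x_i}e^{-y_i}\ \prod_{j=1}^se^{d_{j-1}\cdot z_j}e^{-d_j\cdot z_j}.
\end{equation}

Grade $\n$ by the free abelian group on the blocks of $\sigma$, with $\n_0=\n_\sigma$, and $\n_\alpha=\n_{IJ}$ for $\alpha=I-J\ne0$. The homogeneous components of the $x_i,y_i,z_j$ will be our variables. They range over
\[
E=\n_0^{2g}\oplus\bigoplus_{\alpha\ne0}\n_\alpha\otimes W_\alpha,
\]
where $W_\alpha$ is a free $\mathcal O$-module of rank $\nu_{IJ}+2$. By the Baker--Campbell--Hausdorff formula, $R$ is a Lie polynomial in the variables with coefficients in $\mathcal O$. Brackets of length at least $n$ vanish.

\emph{Step 2: linear and quadratic terms.}
Fix $\alpha=I-J\neq0$. In this step $a_i,b_i,d_j$ denote the scalars by which these matrices act on $\n_\alpha$, and punctures with $d_j=d_{j-1}$ are omitted. For $v=(x_i,y_i,z_j)\in W_\alpha$, let $u_1(v),u_2(v),\dots$ be the successive exponents in \eqref{eq:R}. For $W_{-\alpha}$ the scalars are inverted. The linear part of $R$ in degree $\alpha$ is given by $\lambda_\alpha=\sum_ku_k$. In degree $0$ there is no linear part. The quadratic part in degree $0$ is $\sum_i[x_i,y_i]$ on $\n_0^{2g}$, plus, for each pair $\pm\alpha$, the bracket tensored with
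\[
\omega_\alpha(v,v')=\frac12\sum_{k<l}\big(u_k(v)u_l(v')-u_l(v)u_k(v')\big),\qquad v\in W_\alpha,\ v'\in W_{-\alpha}.
\]

Let $\delta_\alpha\in W_\alpha$ have coordinates $x_i=1-a_i$, $y_i=1-b_i$, $z_j=1$. Then $\lambda_\alpha(\delta_\alpha)=0$. By the definition of the type, both $\lambda_\alpha$ and $\delta_\alpha$ are nonzero over the residue field. We claim that, over the residue field, the left kernel of $\omega_\alpha$ on $\ker\lambda_\alpha\times\ker\lambda_{-\alpha}$ is spanned by $\delta_\alpha$.

A vector $v\in\ker\lambda_\alpha$ lies in this kernel if and only if $\omega_\alpha(v,\cdot)=\gamma\lambda_{-\alpha}$ for some scalar $\gamma$. With $t_k=-\gamma+u_1(v)+\dots+u_k(v)$ we have
\[
\omega_\alpha(v,v')-\gamma\lambda_{-\alpha}(v')=\frac12\sum_k(t_{k-1}+t_k)\,u_k(v').
\]
We set the coefficient of each coordinate of $v'$ equal to zero. Let $t$ be the value of $t_k$ just before a given handle or puncture. The $i$-th handle gives
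\[
(1-b_i)(t+x_i)+a_iy_i=0,\qquad(1-a_i)(t+a_iy_i)+(1-a_i+a_ib_i)x_i=0 .
\]
The unique solution is $x_i=-(1-a_i)t$, $y_i=-(1-b_i)t$, and then $t$ is unchanged across the handle. The $j$-th puncture gives $(t+d_{j-1}z_j)(d_{j-1}^{-1}-d_j^{-1})=0$. So $z_j=-t/d_{j-1}$, and $t$ gets multiplied by $d_j/d_{j-1}$. Starting from $t_0=-\gamma$, we find that the only solution is $v=\gamma\delta_\alpha$. This proves the claim.

Now choose decompositions $W_\alpha=\mathcal O\delta_\alpha\oplus W'_\alpha\oplus\mathcal Oe_\alpha$ with $W'_\alpha\subset\ker\lambda_\alpha$ and $\lambda_\alpha(e_\alpha)=1$. The module $W'_\alpha$ is free of rank $\nu_{IJ}$. By the claim for $\alpha$ and $-\alpha$, the pairing $\omega_\alpha$ is perfect on $W'_\alpha\times W'_{-\alpha}$.

\emph{Step 3: a slice.}
Let $E'\subset E$ be obtained by omitting the summands $\n_\alpha\otimes\delta_\alpha$. The infinitesimal conjugation action of $y\in\n_\alpha$ at $0\in E$ is $y\otimes\delta_\alpha$. By $(*)$, conjugation by exponentials gives an isomorphism $\big(\bigoplus_{\alpha\ne0}\n_\alpha\big)\times E'\to E$. The equation $R=0$ is invariant under conjugation. This produces the affine factor, and it remains to study the equation on $E'$.

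Let $\zeta_\alpha\in\n_\alpha$ be the coordinate along $e_\alpha$. The degree $\alpha$ component of $R$ is $\zeta_\alpha$ plus brackets of length at least $2$. By repeated substitution, the equations in nonzero degrees are equivalent to formulas for the $\zeta_\alpha$ as Lie polynomials, without linear terms, in the other variables. Choose dual bases of $W'_\alpha$ and $W'_{-\alpha}$. The remaining variables then come in pairs $(X_k,Y_k)$ of opposite degrees, and the remaining equation is
\[
\sum_k[X_k,Y_k]+\Theta=0 .
\]
The sum is the left side of \eqref{eq:cone}, and $\Theta$ is a combination of brackets of degree $0$ and length at least $3$.

\emph{Step 4: removing $\Theta$.}
Let $d\ge3$ be the least length occurring in $\Theta$. By the Jacobi identity, the terms of length $d$ can be written as $\sum_k([X_k,Y'_k]+[X'_k,Y_k])$, where $X'_k$ and $Y'_k$ are Lie polynomials of length $d-1$ and of the same degrees as $X_k$ and $Y_k$. By $(*)$, the substitution $X_k\mapsto X_k-X'_k$, $Y_k\mapsto Y_k-Y'_k$ is an automorphism. It removes the terms of length $d$ and creates only longer ones. After finitely many such substitutions, $\Theta=0$.
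\end{proof}

The left side of \eqref{eq:cone} is bilinear with values in $\n_\sigma$, so Lemma~\ref{lem:bilinear} applies.

\begin{Corollary}\label{cor:fibre}
With $e=(2g-1)\binom n2+\sum_j\dim\mathcal E_j$, we have
\[
[F_\sigma]=q^e\int_{\xi\in\n_\sigma^*}q^{-g\sum_Ir(\xi_I)-\sum_{\{I,J\}}\nu_{IJ}\langle\xi_I,\xi_J\rangle}.
\]
\end{Corollary}

\subsection{Weight systems and probes}

We now study such integrals in a form that covers both closed and punctured surfaces. Fix integers $g\ge0$ and $\nu\ge1$.

\begin{Definition}
A \emph{weight system} assigns to each nonempty finite ordered set $I$ a constructible function $\mu\colon\n_I^*\to\Lambda$, compatibly with order-preserving bijections. We require $\mu$ to be invariant under the diagonal torus, and $\mu(\xi)=\varepsilon q^{-g\,r(\xi)}$ for all connected $\xi$, where $\varepsilon$ is a fixed unit of $\Lambda$. For a set partition $\pi$ and $\xi\in\n_\pi^*$, put
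\[
\mu_\pi(\xi)=q^{-\nu\sum_{\{I,J\}}\langle\xi_I,\xi_J\rangle}\prod_{I\in\pi}\mu(\xi_I),\qquad\Phi(\pi)=\int_{\n_\pi^*}\mu_\pi .
\]
\end{Definition}

Let $\mathcal S_n\subset K$ be the $\Lambda$-span of the $\Phi(\pi)$ for partitions $\pi$ of $[n]$. Adding the block $\{n+1\}$ multiplies $\Phi(\pi)$ by $\varepsilon$, so $\mathcal S_n\subset\mathcal S_{n+1}$. Put $\mathcal S=\bigcup_n\mathcal S_n$. Our aim is to show that $\mathcal S$ also contains the integrals of $\mu_\pi$ over many subsets of $\n_\pi^*$.

\begin{Definition}
A \emph{probe} of length $k$ on $[n]$ is a sequence $P=(p_1,\dots,p_k)$ with $0\le p_1\le\dots\le p_k\le n$. To \emph{insert} $P$ is to add $k$ new elements to $[n]$ in increasing order, the $i$-th lying between $p_i$ and $p_i+1$. For $\xi\in\n^*$ we put $\rho_P(\xi)=\langle\xi,\eta\rangle$, where $\eta$ is a chain on the new elements.
\end{Definition}

Let $V_a\subset\CC^n$ be the space of row vectors supported on the first $a$ coordinates. For $0\le a\le b\le n$, the \emph{corner rank} $\kappa_{ab}(\xi)$ is the rank of the submatrix $(\xi_{ij})_{i\le a,\,j>b}$.

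\begin{Lemma}\label{lem:rho}
With the convention $x_{k+1}=0$,
\[
\rho_P(\xi)=\sum_ip_i-\dim\Big\{(x_1,\dots,x_k)\in\prod_iV_{p_i}\ \Big|\ x_i\xi-x_{i+1}\in V_{p_i}\text{ for all }i\Big\}.
\]
In particular, $\rho_{(a,b,n)}(\xi)=n-a+\kappa_{ab}(\xi)$.
\end{Lemma}

\begin{proof}
Let $D$ be the set of new elements, and take the nonzero entries of $\eta$ equal to $1$. An element of $\n_{[n]D}$ is given by its columns, which we transpose to vectors $x_i\in V_{p_i}$. For $j>p_i$, its pairing with the matrix unit in the $i$-th new row and the $j$-th old column is the $j$-th entry of $x_i\xi-x_{i+1}$. So the displayed space is the kernel of the pairing.

For $P=(a,b,n)$, an element of this space consists of $x_1\in V_a$ with $x_1\xi\in V_b$, then any $x_2\in x_1\xi+V_a$, and then any $x_3\in x_2\xi+V_b$. The dimension is $(a-\kappa_{ab})+a+b$.
\end{proof}

\begin{Proposition}\label{prop:probes}
If $Z\subset\n_\pi^*$ is a union of joint level sets of finitely many functions $\rho_P$, then $\int_Z\mu_\pi\in\mathcal S$.
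\end{Proposition}

\begin{proof}
Consider the statement
\begin{equation}\label{eq:moments}
\int_{\n_\pi^*}\mu_\pi\prod_{i=1}^mq^{-\nu\rho_{P_i}}\in\mathcal S,
\end{equation}
where the probes $P_1,\dots,P_m$ may be repeated. For $a\ne b$, the difference $q^{-\nu a}-q^{-\nu b}$ is a unit of $\Lambda$. By Lagrange interpolation, the indicator function of a level set of $\rho_P$ is therefore a polynomial in $q^{-\nu\rho_P}$ over $\Lambda$. Hence \eqref{eq:moments} for probes of length at most $k$ implies the proposition for probes of length at most $k$.

\emph{Probes of length at most $3$.}
We prove \eqref{eq:moments} for all $\pi$ by induction on $m$, the case $m=0$ being trivial. Insert $P_m$, call the set of new elements $D$, and regard $P_1,\dots,P_{m-1}$ as probes on the enlarged set, keeping their positions relative to $[n]$. For a partition $\tau$ of $D$, let $\eta_\tau$ be a sum of chains on the blocks of $\tau$, and put
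\[
N_\tau=\int_{\xi\in\n_\pi^*}\mu_\pi(\xi)\,q^{-\nu\langle\xi,\eta_\tau\rangle}\prod_{i<m}q^{-\nu\rho_{P_i}(\xi)} .
\]

Since $|D|\le3$, every $\eta\in\n_\tau^*$ is conjugate to some $\eta_{\tau'}$ with $\tau'\le\tau$, and $\tau'$ depends only on the set of nonzero entries of $\eta$. Indeed, if $|D|=3$ and the corner entry is nonzero, conjugation clears the other two entries. In all other cases $\eta$ is already a sum of chains. The quantity $\mu_\tau(\eta)\prod_{i<m}q^{-\nu\rho_{P_i}(\eta)}$ also depends only on the set of nonzero entries. With at most two nonzero entries, that set determines the torus orbit. The forms with three nonzero entries are connected and mutually conjugate.

Apply the induction hypothesis to $\pi\sqcup\tau$, use \eqref{eq:additive}, and integrate over $\eta$ first. We get
\[
\sum_{\tau'\le\tau}\gamma_{\tau\tau'}N_{\tau'}\in\mathcal S,\qquad\gamma_{\tau\tau'}\in\Lambda .
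\]
The coefficient $\gamma_{\tau\tau}$ comes from the $\eta$ that are chains on all blocks of $\tau$. It is a product of powers of $q$, $q-1$ and $\varepsilon$, hence a unit. By induction on $\tau$, all $N_\tau$ lie in $\mathcal S$. The case $\tau=\{D\}$ is \eqref{eq:moments}.

\emph{Arbitrary probes.}
Insert all of $P_1,\dots,P_m$. Their sets of new elements $D_1,\dots,D_m$, together with the blocks of $\pi$, form a partition $\pi'$ of a larger ordered set, which we renumber. For $\xi\in\n_{\pi'}^*$ we have $\kappa_{ab}(\xi)=\sum_{I\in\pi'}\kappa_{ab}(\xi_I)$. On passing from $a-1$ to $a$, only the summand with $a\in I$ can change. So the corner ranks of $\xi$ determine those of each $\xi_I$.

A form on $\{i_1<\dots<i_k\}$ is a chain if and only if $\kappa_{i_l,i_{l+1}}=0$ and $\kappa_{i_l,i_l}=1$ for all $l<k$. By Lemma~\ref{lem:rho}, the set $Z'$ on which every $\xi_{D_i}$ is a chain is thus a union of joint level sets of probes of length $3$. By the first part, $\int_{Z'}\mu_{\pi'}\in\mathcal S$. The interactions among the chains are constant on $Z'$, so this integral is a unit times the left side of \eqref{eq:moments}.
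\end{proof}

\subsection{Universality}

\begin{Theorem}\label{thm:universal}
For every weight system and every $\nu\ge1$, the module $\mathcal S$ contains the class of every complex variety defined over $\QQ$.
\end{Theorem}

\begin{proof}
By additivity we may assume that the variety $X$ is affine. Proposition~\ref{prop:staudt} gives a variety $Y\cong\PGL_3\times X$ of configurations of points and lines in $\PP^2$, defined by incidences and non-incidences. Number the points and lines together from $1$ to $L$, with the points first. In every configuration of $Y$ the first four points are in general position. We will realize $Y$ inside $\n^*$ for $n=3L$, taking for $\pi$ the partition with one block.

Cut matrices into $3\times3$ cells. Let $Z_0\subset\n^*$ be defined by $\kappa_{3j,3j+3}=0$ and $\kappa_{3j,3j}=3$ for $1\le j<L$. Its elements are the matrices
\[
\xi=\begin{pmatrix}*&M_1&&\\&*&\ddots&\\&&\ddots&M_{L-1}\\&&&*\end{pmatrix},\qquad M_j\in\GL_3,
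\]
whose diagonal cells are arbitrary strictly upper triangular matrices. Write $M_j=h_j^{-1}h_{j+1}$. The tuple $(h_1,\dots,h_L)\in\GL_3^L$ is unique up to simultaneous left multiplication. Let $e_1,e_2,e_3$ be the standard row vectors. To a point index $i$ attach the point spanned by $e_1h_i^{-1}$. To a line index $j$ attach the line annihilated by $h_je_3^{\mathsf T}$. This defines a configuration up to $\PGL_3$, in which point $i$ lies on line $j$ if and only if
\begin{equation}\label{eq:incidence}
(M_iM_{i+1}\cdots M_{j-1})_{13}=0 .
\end{equation}
Let $Z\subset Z_0$ be the set where the configuration lies in $Y$.

\emph{Probes detect incidence.}
For $i<j$ consider the probe of length $j-i+2$ given by
\[
P=\big(3i-2,\ 3(i+1),\ 3(i+2),\ \dots,\ 3(j-1),\ 3j-1,\ 3L\big).
\]
For $j=i+1$ this means $(3i-2,3j-1,3L)$. Let $\xi\in Z_0$. An element of the space in Lemma~\ref{lem:rho} is built by choosing $x_1\in V_{3i-2}$ and then successively $x_{k+1}\in x_k\xi+V_{p_k}$, subject to $x_k\xi\in V_{p_{k+1}}$.

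Let $\gamma$ be the entry of $x_1$ in position $3i-2$. By induction on $k\le j-i$, the vector $x_k\xi$ lies in $V_{3(i+k)}$, and its $(i+k)$-th triple of entries is $\gamma e_1M_i\cdots M_{i+k-1}$. So the condition is automatic for $k<j-i$. For $k=j-i$ it says that $\gamma\,(M_i\cdots M_{j-1})_{13}=0$. The later conditions are empty, because $V_{3L}=\CC^n$. Thus $\rho_P$ takes one value on the part of $Z_0$ where \eqref{eq:incidence} holds, and another value on the rest. By Lemma~\ref{lem:rho} and Proposition~\ref{prop:probes},
\[
\int_Z\mu\in\mathcal S .
\]

\emph{The function $\mu$ is a constant unit on $Z$.}
Let $\xi\in Z$, and suppose that lower triangular $3\times3$ matrices $N_1,\dots,N_L$ satisfy $N_jM_j=M_jN_{j+1}$ for all $j$. Then $h_jN_jh_j^{-1}$ is independent of $j$. It has the four vectors $e_1h_i^{-1}$, $i\le4$, as left eigenvectors, and these are in general position. Hence all $N_j$ equal the same scalar. Applied to diagonal idempotents, this shows that $\xi$ is connected.

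Write $\n=\n^0\oplus\n^+$, where $\n^0$ consists of the diagonal cells and has dimension $3L$. The subspace $\n^+$ is isotropic for $\xi([\cdot,\cdot])$. For $y=(y_j)\in\n^0$ and $z$ in the cell $(j,j+1)$ we have
\[
\xi([y,z])=\operatorname{tr}\big(M_j^{\mathsf T}(y_jz-zy_{j+1})\big).
\]
If $y$ is orthogonal to $\n^+$, the matrices $N_j=y_j^{\mathsf T}$ therefore satisfy the relations above. They are nilpotent, so $y=0$. It follows that $r(\xi)=2\dim\n^0=6L$, and $\mu(\xi)=\varepsilon q^{-6gL}$.

We conclude that $[Z]\in\mathcal S$. The maps sending $h\in\GL_3$ to its point or to its line are Zariski-locally trivial fibrations over a projective plane. Hence
\[
[Z]=q^{3L}\,[\GL_3]^{L-1}\,[\PP^2]^{-L}\,[\PGL_3]\,[X].
\]
The coefficient of $[X]$ is a unit of $\Lambda$, so $[X]\in\mathcal S$.
\end{proof}

\section{Applications}\label{sec:app}

Throughout this section we write $w=(q-1)^{2g}$ and $(w)_k=w(w-1)\cdots(w-k+1)$. The latter is the class of the variety of $k$-tuples of distinct points of $\GG_m^{2g}$.

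\subsection{Closed surfaces}\label{sec:closed}

Let $s=0$ and $g\ge1$. For a partition $\pi$ of $[n]$ put
\begin{equation}\label{eq:Phi}
\Phi(\pi)=\int_{\xi\in\n_\pi^*}q^{-g\sum_Ir(\xi_I)-(2g-2)\sum_{\{I,J\}}\langle\xi_I,\xi_J\rangle}.
\end{equation}
For $g\ge2$ this is the integral attached to the weight system $\mu=q^{-gr}$ and to $\nu=2g-2$. We have $[C_\pi]=(w)_{|\pi|}$, and $[F_\pi]=q^e\Phi(\pi)$ by Corollary~\ref{cor:fibre}. Proposition~\ref{prop:normal} now gives the following formula.

\begin{Theorem}\label{thm:formula}
For all $n\ge1$ and $g\ge1$,
\[
[\X_{\U_n}(\Sigma_g)]=q^{(2g-1)\binom n2}\sum_\pi(w)_{|\pi|}\,\Phi(\pi).
\]
\end{Theorem}

\begin{Example}
For $n=2$ we get $q^{2g-1}w(w+q-1)$, as in \cite{HV}. For $n=3$ we have
\begin{gather*}
\Phi(1|2|3)=1,\qquad\Phi(12|3)=\Phi(1|23)=q,\\
\Phi(13|2)=1+(q-1)q^{2-2g},\qquad\Phi(123)=q^2+(q-1)q^{2-2g},
\end{gather*}
and therefore
\[
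[\X_{\U_3}(\Sigma_g)]=q^{6g-3}\big(w^3+(q-1)(2+q^{2-2g})w^2+(q-1)^2w\big).
\]
This agrees with the polynomials listed in \cite{HV} for $g=1,2$. It also agrees with \cite[Theorem 1.1(ii)]{HV} once the factor $q^2$ in the first summand there is read as $q^{g+2}$.
\end{Example}

\begin{Remark}
Each $\Phi(\pi)$ has dimension at most $\binom n2$, and $\Phi(\pi)=1$ when $|\pi|=n$. So in the dimensional completion of $K$, the quotient $[\X_{\U_n}(\Sigma_g)]/[\U_n]^{2g}$ tends to $q^{-\binom n2}$ as $g\to\infty$. This is \cite[Conjecture A]{HV2} for $\U_n$, which was verified there for $n\le5$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
By Theorem~\ref{thm:universal}, $[X]\in\mathcal S_n$ for large $n$. So it suffices to show that each $\Phi(\pi)$ lies in the $\Lambda\otimes\QQ$-span $\mathcal C_n$ of the classes attached to cyclic covers of $\U_n$. Define $\Psi(\sigma)$ by M\"obius inversion, so that $\Phi(\pi)=\sum_{\sigma\le\pi}\Psi(\sigma)$. Let $T_\sigma\subset T$ be the subtorus of matrices constant on the blocks of $\sigma$. A point of type $\pi$ lies in $T_\sigma^{2g}$ if and only if $\sigma\le\pi$. Hence
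\begin{equation}\label{eq:Psi}
[\X_{\U_n}(\Sigma_g)]=q^e\sum_\sigma w^{|\sigma|}\Psi(\sigma).
\end{equation}

Let $G=\U_n^{\ell,m}$, and let $\widetilde T_\sigma\subset\widetilde T$ be the preimages of $T_\sigma\subset T$ in $G$. The coordinate $z$ of a commutator in $G$ is $1$, so
\[
\X_G(\Sigma_g)=\X_{\U_n}(\Sigma_g)\times_{T^{2g}}\widetilde T^{2g}.
\]
Local triviality is preserved by pullback. Therefore $[\X_G(\Sigma_g)]=q^e\sum_\sigma[\widetilde T_\sigma]^{2g}\Psi(\sigma)$.

Put $m(I)=\sum_{i\in I}m_i$. If $\ell$ divides $m(I)$ for every $I\in\sigma$, then $\widetilde T_\sigma$ consists of $\ell$ copies of $T_\sigma$. Otherwise it is a torus of dimension $|\sigma|$. It follows that
\begin{equation}\label{eq:difference}
[\X_G(\Sigma_g)]-[\X_{\U_n}(\Sigma_g)]=(\ell^{2g}-1)\,q^e\sum_{\substack{\sigma\\ \ell\mid m(I)\text{ for all }I\in\sigma}}w^{|\sigma|}\Psi(\sigma).
\end{equation}

Fix a prime $\ell>2^n$ and a partition $\pi$ with $|\pi|<n$. Consider the space of $m\in\mathbb F_\ell^n$ with $m(I)=0$ for all $I\in\pi$. If $J\subset[n]$ is not a union of blocks, then $m(J)=0$ defines a hyperplane in this space. There are fewer than $\ell$ such hyperplanes, so some $m$ avoids them all, and this $m$ is nonzero. For a lift of it to $\ZZ^n$, the sum in \eqref{eq:difference} runs exactly over $\sigma\ge\pi$. Thus
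\[
\sum_{\sigma\ge\pi}w^{|\sigma|}\Psi(\sigma)\in\mathcal C_n .
\]
By \eqref{eq:Psi} this also holds when $|\pi|=n$. Since $w$ is a unit, M\"obius inversion shows that all $\Psi(\sigma)$ lie in $\mathcal C_n$, and hence so do all $\Phi(\pi)$.
\end{proof}

\subsection{Parabolic structures}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
For a partition $\pi$ of $[n]$, choose $c\in T$ with positive rational entries, two of which agree exactly when their indices lie in the same block. Let $Q_\pi$ be given by $c_1=\dots=c_{s-1}=c$ and $c_s=c^{1-s}$.

A type $\sigma$ is a refinement of $\pi$, that is, a partition $\tau_I$ of each block $I\in\pi$, and $[C_\sigma]=\prod_I(w)_{|\tau_I|}$. For two blocks $J,J'$ of $\sigma$, the number $\nu_{JJ'}$ is $2g-2$ if they lie in the same block of $\pi$. Otherwise it is $\nu=2g-2+s\ge1$. For $\xi\in\n_I^*$ define
\[
\mu(\xi)=\sum_\tau(w)_{|\tau|}\,q^{-g\sum_{J\in\tau}r(\xi_J)-(2g-2)\sum_{\{J,J'\}\subset\tau}\langle\xi_J,\xi_{J'}\rangle},
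\]
where $\tau$ runs over the partitions of $I$ with $\xi\in\n_\tau^*$. If $\xi$ is connected, only $\tau=\{I\}$ occurs. So $\mu$ is a weight system with $\varepsilon=w$. By Corollary~\ref{cor:fibre} and \eqref{eq:additive},
\[
[\X_{\U_n}(\Sigma_g,Q_\pi)]=\sum_{\sigma\le\pi}[C_\sigma][F_\sigma]=q^e\int_{\n_\pi^*}\mu_\pi .
\]
These classes span the module $\mathcal S_n$ of this weight system, and Theorem~\ref{thm:universal} applies.
\end{proof}

\subsection{Mixed Hodge structures}

We return to closed surfaces and write $\X=\X_{\U_n}(\Sigma_g)$. A mixed Hodge structure \emph{involves} $H$ if some Tate twist of $H$ is among its composition factors. Theorem~\ref{thm:universal} will place $H$ in the cohomology of a fibre $F_\pi$. To see that it survives in $\X$, we separate the strata by the eigenvalues of a mapping class.

We use one result from Saito's theory \cite{Sai}. Let $f\colon Z\to C$ be a morphism to a smooth variety such that all $R^bf_!\QQ$ are local systems. Then they are variations of mixed Hodge structure, and the Leray spectral sequence $H^a_c(C,R^bf_!\QQ)\Rightarrow H_c^{a+b}(Z)$ is a spectral sequence of mixed Hodge structures.

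\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
Replacing the smooth projective variety by the disjoint union of its Galois conjugates, we may assume that it is defined over $\QQ$. Its class has $m_H\ne0$. By Theorem~\ref{thm:universal}, applied to \eqref{eq:Phi}, for all large $n$ there is a partition $\pi$ of $[n]$ with $m_H([F_\pi])\ne0$. Fix such an $n$. Let $k$ be the largest number of blocks of a partition $\pi$ for which $H_c^*(F_\pi)$ involves $H$.

Put $\X_\pi=\Delta^{-1}(C_\pi)$. By Proposition~\ref{prop:normal}, each $R^b\Delta_!\QQ$ is a local system on the smooth connected variety $C_\pi$. As a variation it is constant on a dense Zariski-open subset, and hence constant. So there is a spectral sequence
\begin{equation}\label{eq:leray}
E_2^{ab}=H^a_c(C_\pi)\otimes H^b_c(F_\pi)\ \Longrightarrow\ H_c^{a+b}(\X_\pi).
\end{equation}
The complement of $C_\pi$ in the torus $T_\pi^{2g}$ is a union of strata with fewer blocks. By induction, all composition factors of $H_c^*(C_\pi)$ are Tate. Hence $H_c^*(\X_\pi)$ does not involve $H$ if $|\pi|>k$. Let $\X_{\le l}$ be the closed union of the $\X_\pi$ with $|\pi|\le l$. By the long exact sequences, it suffices to show that $H_c^*(\X_{\le k})$ involves $H$.

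Since $[AB,BAB]=[A,B]$, the rule $(A_i,B_i)\mapsto(A_iB_i,B_iA_iB_i)$ defines an automorphism $\varphi$ of $\X$. It commutes with conjugation and covers a group automorphism of $T^{2g}$ that preserves each $C_\pi$. On $H^1(\GG_m^{2g})$ its eigenvalues are $\theta$ and $\theta^{-1}$, each with multiplicity $g$, where $\theta=(3+\sqrt5)/2$.

We claim that a power of $\varphi$ acts trivially on the factor $H_c^*(F_\pi)$ in \eqref{eq:leray}. Each $C_\pi$ contains a torsion point, and a power of $\varphi$ fixes it. That power acts on the fibre $F_\pi$ over this point and commutes with conjugation by $\operatorname{diag}(z^n,\dots,z)$. This conjugation gives the coordinate ring of $F_\pi$ a nonnegative grading with degree zero part $\CC$. The graded automorphisms of such a ring form a linear algebraic group, whose identity component acts trivially on $H_c^*(F_\pi)$. The claim follows. Replace $\varphi$ by a power that works for all $\pi$, and $\theta$ by the same power.

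For a mixed Hodge structure $V$ with an action of $\varphi$, let $V^{\rm top}$ be the generalized kernel of $(\varphi-\theta^{gk})(\varphi-\theta^{-gk})$. This polynomial has rational coefficients, so $V^{\rm top}$ is a mixed Hodge substructure, and the functor $V\mapsto V^{\rm top}$ is exact.

If $|\pi|=l$, the eigenvalues of $\varphi$ on $H_c^*(T_\pi^{2g})$ are powers $\theta^j$ with $|j|\le gl$. The two extreme ones occur once each, in degree $3gl$, where the Hodge structure is a sum of copies of $\QQ(-gl)$. By induction on the number of blocks, $H_c^*(C_\pi)^{\rm top}=0$ for $|\pi|<k$. For $|\pi|=k$ it follows that $H_c^*(C_\pi)^{\rm top}$ is $\QQ(-gk)^{\oplus2}$, placed in degree $3gk$.

Apply the functor to \eqref{eq:leray}. For $|\pi|<k$ the result vanishes, so $H_c^*(\X_{\le k-1})^{\rm top}=0$. For $|\pi|=k$ the result has a single column, so it degenerates. The strata with $|\pi|=k$ are open and closed in $\X_{\le k}\setminus\X_{\le k-1}$. Therefore
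\[
H_c^{b+3gk}(\X_{\le k})^{\rm top}\cong\bigoplus_{|\pi|=k}H_c^b(F_\pi)(-gk)^{\oplus2}.
\]
By the choice of $k$, the right side involves $H$ for some $b$.
\end{proof}

\appendix

\section{Configurations of points and lines}\label{app}

A \emph{configuration variety} parametrizes finitely many labelled points and lines of $\PP^2$, where some point--line pairs are required to be incident and some others to be non-incident. Different labels may carry the same point or line. We need the following weak form of Mn\"ev's theorem \cite{Mnev}.

\begin{Proposition}\label{prop:staudt}
Let $X\subset\mathbb A^d_\CC$ be a closed subvariety defined over $\QQ$. There is a configuration variety $Y\cong\PGL_3\times X$ in which the first four points are always in general position.
\end{Proposition}

\begin{proof}
Begin with four points and, for each pair of them, a line that contains this pair and misses the other two points. The group $\PGL_3$ acts simply transitively on these configurations. We normalize the points to be $(0,0)$, $(1,1)$ and the points at infinity of the two axes. The six lines then include the line at infinity, the diagonal, and the vertical lines through $(0,0)$ and $(1,1)$. Add $d$ points that lie on the diagonal and off the line at infinity. They have the form $(x_i,x_i)$, and the normalized configurations form $\mathbb A^d_\CC$.

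The variety does not change if we add the join of two points, or the meet of two lines, that are distinct in every configuration. All of the following steps are of this kind. Given $(x,x)$ and $(y,y)$, the horizontal line through $(y,y)$ produces $(0,y)$ and $(1,y)$. The line through $(0,y)$ parallel to the diagonal meets the vertical line through $(x,x)$ in $(x,x+y)$. The line through $(0,0)$ and $(1,y)$ meets the same vertical line in $(x,xy)$. Horizontal lines then produce $(x+y,x+y)$ and $(xy,xy)$.

So we can construct $(f,f)$ for every polynomial $f$ in $x_1,\dots,x_d$ with nonnegative integer coefficients. The variety $X$ is cut out by finitely many equations $f=f'$ between such polynomials. We impose each of them by requiring $(f,f)$ to lie on the vertical line through $(f',f')$. The normalized configurations now form $X$, and all configurations form $\PGL_3\times X$.
\end{proof}

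\end{document}
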